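# Generic affine Hecke algebras: a short proof of finiteness over the center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the affine Hecke algebra of a based root datum, over the polynomial ring in its parameters. Vignéras determined the center of $H$ and proved that it is a finitely generated algebra over which $H$ is a finite module. We give a short proof from the Iwahori–Matsumoto presentation, for every reduced root datum and for independent parameters. The Bernstein–Lusztig formula is neither quoted nor computed. The center is found from the centralizer of a dominant translation, and finiteness follows by clearing a denominator.

## Introduction

*Chapter 1.* Let $W=W_o\,e^X$ be the extended affine Weyl group of a reduced based root datum. Its generic Hecke algebra $H$ has a basis $(T_w)_{w\in W}$ over the polynomial ring $k=\mathbf Z[q_*]$ in the parameters. Over $K=\mathbf Z[q_*^{\pm1/2}]$ we also have the elements $\tilde T_w=q_w^{-1/2}T_w$ and Bernstein's commuting elements $\theta_x$, $x\in X$. Let $A$ be the $K$-span of the $\theta_x$, and put
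$$E_w=q_w^{1/2}\,\tilde T_u\,\theta_x\qquad(w=ue^x,\ u\in W_o,\ x\in X).$$
We reprove the two structure theorems of [Vignéras 1], with their original numbers.

**Theorem 1.** *The $E_w$, $w\in W$, form a $k$-basis of $H$. For the Bruhat order,*
$$E_w\in T_w+\sum_{w'<w}k\,T_{w'}.$$

The proof is a telescoping product, and the idea is known. Factorizations into generators and their inverses occur in [Macdonald, 3.1], in Ram's theory of alcove walks [Görtz, Theorem 1.1.1], and as the Mikado braids of Dehornoy, Dyer and Digne–Gobet (see [Digne–Gobet], [Gobet]). Here we never need to know which factors are inverted.

*Chapters 2 and 3.* They prove the main theorem. The group $W_o$ acts on $A$ by $u(\theta_x)=\theta_{u(x)}$.

**Theorem 2.**

1) *The algebra $A\cap H$ has the $k$-basis $(E_{e^x})_{x\in X}$, which is permuted by $W_o$. The center of $H$ is $Z(H)=(A\cap H)^{W_o}$, and the orbit sums form a $k$-basis of it.*

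2) *There are finitely generated fractional ideals $J(u)$ of $A\cap H$ such that*
$$H=\bigoplus_{u\in W_o}T_u\,J(u).$$

3) *The $k$-algebras $A\cap H$ and $Z(H)$ are finitely generated, and $H$ is a finitely generated $Z(H)$-module.*

In [Vignéras 1, 1.4] the center over $K$ is taken from the theory of Bernstein and Lusztig. That theory rests on an explicit formula for $\theta_xT_s-T_s\theta_{s(x)}$, whose shape depends on whether the coroot is divisible by $2$ [Lusztig 1, §3]. The simplest earlier proof of the formula that I know is by alcove walks [Görtz, 3.3–3.4]. One orients the affine hyperplanes, straightens a reflected walk, and identifies the parameter at each fold. This method is developed for pro-$p$ Iwahori Hecke algebras in [Vignéras 2], [Vignéras 3] and [Schmidt]. The introduction of [Schmidt] singles out the formula as the essential difficulty of the theory.

Chapter 2 removes this step. Setting the parameters equal to $1$ shows that $A+T_sA$ is the centralizer of a single element, hence a ring, and this is enough to find the center. There are no orientations, no walks and no cases. Specialization at $1$ already serves in [Lusztig 2, 8.1] to show that the center is no larger than $A^{W_o}$. Here it also yields the harder, opposite inclusion. The last step is the classical identity for twisted derivations of a commutative ring.

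Chapter 3 removes a second step. Finiteness of $H$ over $A\cap H$ is obtained in [Vignéras 1, 1.6.3] from a finite covering of $X$ by sets on which lengths add. An argument of that kind is also used for nilCoxeter algebras in [Benson–Lim, Theorem 4.7]. We observe instead that $q_uJ(u)$ is an ideal of the noetherian ring $A\cap H$. The appeals to Gordan's lemma and to Noether's theorem are those of [Vignéras 1, 1.6.4–1.6.6].

To my knowledge these two shortcuts are new. Besides the definition of $H$, the proof uses only textbook facts on Weyl groups and commutative rings, stated at the start of Chapter 1 and in the appendix. We do not treat the pro-$p$ algebras, nor return to the applications to modules in [Vignéras 1].

## Chapter 1

Fix a reduced based root datum $(X,X^\vee,R,R^\vee,B)$, with finite Weyl group $W_o$ and simple reflections $S_o=\{s_\alpha:\alpha\in B\}$. In $W=W_o\ltimes X$ we write $e^x$ for $x\in X$, so that $ue^xu^{-1}=e^{u(x)}$. Let $X_{dom}$ be the monoid of those $x$ with $(x,\alpha^\vee)\ge0$ for all $\alpha\in B$.

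We also have $W=W_{aff}\rtimes\Omega$, where $(W_{aff},S)$ is a Coxeter system with $S\supset S_o$ finite, and $\Omega$ normalizes $S$. A *reduced expression* of $w\in W$ is a factorization $w=s_1\cdots s_n\omega$ with $s_i\in S$, $\omega\in\Omega$ and $n=\ell(w)$ minimal. The elements $w'<w$ for the Bruhat order are those obtained by deleting at least one $s_i$.

### The generic Hecke algebra

**Generic weight.** Take indeterminates $q_s$, $s\in S$, identified when the reflections are conjugate in $W$. Put $k=\mathbf Z[q_s:s\in S]$ and $K=\mathbf Z[q_s^{\pm1/2}:s\in S]$. The monomial $q_w=q_{s_1}\cdots q_{s_n}$ is independent of the reduced expression, and $q_{ww'}=q_wq_{w'}$ when lengths add.

**1.1 Definition.** *The $k$-algebra $H$ has a basis $(T_w)_{w\in W}$, with product determined by*
$$T_wT_{w'}=T_{ww'}\ \text{ if }\ \ell(ww')=\ell(w)+\ell(w'),\qquad T_s^2=(q_s-1)T_s+q_s\quad(s\in S).$$

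We view $H$ inside $H_K=K\otimes_kH$. The elements $\tilde T_w=q_w^{-1/2}T_w$ are invertible, and $\tilde T_w\tilde T_{w'}=\tilde T_{ww'}$ when lengths add. The quadratic relation reads
$$q_s^{1/2}\,\tilde T_s^{-1}=q_sT_s^{-1}=T_s+1-q_s.\tag{1.1.1}$$
In particular, $\tilde T_s^{-1}-\tilde T_s\in K$, and $q_wT_w^{-1}\in H$ for every $w\in W$.

**1.2 Fundamental lemma.** *For all $w,v\in W$,*
$$q_w^{1/2}\,\tilde T_{wv}\,\tilde T_v^{-1}\in T_w+\sum_{w'<w}k\,T_{w'}.$$

*Proof.* For $s\in S$ and $g\in W$ we have $\tilde T_{sg}=\tilde T_s^{\pm1}\tilde T_g$, the exponent being $\ell(sg)-\ell(g)$. Apply this letter by letter to a reduced expression $w=s_1\cdots s_n\omega$:
$$\tilde T_{wv}=\tilde T_{s_1}^{\pm1}\cdots\tilde T_{s_n}^{\pm1}\,T_\omega\,\tilde T_v .$$
By (1.1.1), the element in the statement is therefore
$$(T_{s_1}+c_1)\cdots(T_{s_n}+c_n)\,T_\omega,\qquad c_i\in\{0,\,1-q_{s_i}\}.$$
In the expansion, the term containing every $T_{s_i}$ is $T_w$. Each other term omits a letter. Since $T_sT_g\in kT_{sg}+kT_g$, such a term is a $k$-linear combination of the $T_{w'}$ with $w'<w$. ∎

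### The Bernstein decomposition

By the length formula (Ap.1),
$$\tilde T_{e^y}\tilde T_{e^z}=\tilde T_{e^{y+z}},\qquad \tilde T_u\tilde T_{e^y}=\tilde T_{ue^y}\qquad(y,z\in X_{dom},\ u\in W_o).\tag{1.2.1}$$
Every $x\in X$ is a difference $y-z$ of dominant elements (Ap.3). Hence $\theta_x=\tilde T_{e^y}\tilde T_{e^z}^{-1}$ depends only on $x$, and $\theta_x\theta_{x'}=\theta_{x+x'}$. This defines $A$ and the $E_w$ as in the introduction.

**1.3 Proof of Theorem 1.** Let $w=ue^x$ and $x=y-z$ as above. By (1.2.1),
$$E_w=q_w^{1/2}\,\tilde T_{we^z}\,\tilde T_{e^z}^{-1},$$
so 1.2 gives the triangularity. The $E_w$ span $H$ by induction on length. They are independent, as one sees from a term of maximal length in a linear relation. ∎

**1.4 Properties of $(E_w)_{w\in W}$.** The element $E_{ue^x}$ differs from $\tilde T_u\theta_x$ by a unit of $K$. Theorem 1 therefore has the following consequences.

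**(1.4.1)** *The $\tilde T_u\theta_x$ form a $K$-basis of $H_K$. Thus $A\simeq K[X]$ is a domain, and $(\tilde T_u)_{u\in W_o}$ is a basis of $H_K$ as a right $A$-module.*

**(1.4.2)** *For $u\in W_o$, the $k$-module $H\cap T_uA$ has the basis $(E_{ue^x})_{x\in X}$. Thus $H=\bigoplus_{u\in W_o}(H\cap T_uA)$.*

## Chapter 2

### Centralizers and the center

By (1.4.1), the rule $u(\theta_x)=\theta_{u(x)}$ defines an action of $W_o$ on the $K$-algebra $A$.

**2.1 Proposition.** *Let $y\in X_{dom}$ have stabilizer $W_y$ in $W_o$. The centralizer of $\theta_y$ in $H_K$ is $\bigoplus_{u\in W_y}\tilde T_uA$.*

*Proof.* The map $D(h)=\theta_yh-h\theta_y$ is right $A$-linear. For $u\in W_y$, the element $ue^y=e^yu$ has length $\ell(u)+\ell(e^y)$, so $D(\tilde T_u)=0$. It remains to show that the $D(\tilde T_u)$ with $u\notin W_y$ are linearly independent over $A$.

Write $D(\tilde T_u)=\sum_{v\in W_o}\tilde T_v\,m_{vu}$ with $m_{vu}\in A$. Setting every $q_s^{1/2}$ equal to $1$ gives a ring homomorphism $H_K\to\mathbf Z[W]$ with $\tilde T_w\mapsto w$ and $\theta_x\mapsto e^x$. It sends $D(\tilde T_u)$ to
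$$e^yu-ue^y=u\,\bigl(e^{u^{-1}(y)}-e^y\bigr).$$
So the square matrix $(m_{vu})_{v,u\notin W_y}$ specializes to a diagonal matrix whose diagonal entries are nonzero elements of the domain $\mathbf Z[X]$. Its determinant is therefore nonzero. As $A$ is a domain, its columns are independent. ∎

**2.2 Lemma.** *For $s\in S_o$ and $a\in A$, the element $d_s(a)=a\tilde T_s-\tilde T_s\,s(a)$ lies in $A$.*

*Proof.* Some dominant $y$ has stabilizer $\{1,s\}$ (Ap.3). By 2.1, $A\oplus\tilde T_sA$ is a centralizer, hence a ring. So for each $a\in A$ there is a unique $\sigma(a)\in A$ with
$$a\tilde T_s\equiv\tilde T_s\,\sigma(a)\pmod A.$$
A congruence modulo $A$ may be multiplied on either side by an element of $A$. Hence $\sigma$ is an endomorphism of the $K$-algebra $A$. We must show that $\sigma(\theta_x)=\theta_{s(x)}$. We may assume that $-x$ is dominant, since such $x$ generate the group $X$.

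Put $w=e^xs=se^{s(x)}$. By (1.2.1) we have $\tilde T_{w^{-1}}=\tilde T_s\theta_{-x}$, so
$$\tilde T_{w^{-1}}^{-1}=\theta_x\tilde T_s^{-1}\equiv\theta_x\tilde T_s\equiv\tilde T_s\,\sigma(\theta_x)\pmod A.$$
On the other hand, 1.2 with $v=w^{-1}$ and Theorem 1 give
$$q_w^{1/2}\,\tilde T_{w^{-1}}^{-1}\in E_w+\sum_{w'<w}k\,E_{w'},\qquad\text{where }E_w=q_w^{1/2}\,\tilde T_s\,\theta_{s(x)}.$$
Comparing these in the basis (1.4.1), we see that $\theta_{s(x)}$ has coefficient $1$ in $\sigma(\theta_x)$. But $\sigma(\theta_x)$ is a unit of $A\simeq K[X]$, so it has only one term (Ap.4). It therefore equals $\theta_{s(x)}$. ∎

**2.3 Theorem** (Bernstein–Lusztig). *The center of $H_K$ is $A^{W_o}$.*

*Proof.* Taking $y$ with trivial stabilizer in 2.1 shows that the center lies in $A$. By (1.4.1), the algebra $H_K$ is generated by $A$ and the $\tilde T_s$, $s\in S_o$. So it suffices to prove, for $a\in A$ and $s=s_\alpha\in S_o$, that $a$ commutes with $\tilde T_s$ if and only if $s(a)=a$. By 2.2,
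$$a\tilde T_s-\tilde T_sa=\tilde T_s\,\bigl(s(a)-a\bigr)+d_s(a)\ \in\ \tilde T_sA\oplus A.$$
If this vanishes, then $s(a)=a$.

Conversely, the definition of $d_s$ gives $d_s(ab)=a\,d_s(b)+d_s(a)\,s(b)$ for $a,b\in A$. All these factors lie in the commutative ring $A$, so $d_s(ab)=d_s(ba)$ becomes
$$d_s(a)\,\bigl(b-s(b)\bigr)=d_s(b)\,\bigl(a-s(a)\bigr).$$
Take $b=\theta_\alpha$, for which $b\ne s(b)$. If $s(a)=a$, then $d_s(a)=0$ because $A$ is a domain, and the commutator vanishes. ∎

## Chapter 3

### Finiteness: proof of Theorem 2

We abbreviate $q_x=q_{e^x}$ and $E_x=E_{e^x}=q_x^{1/2}\theta_x$.

**3.1 The center of $H$.** By (1.4.2), the $E_x$ form a $k$-basis of $A\cap H$. Since $q_{u(x)}=q_x$ (Ap.2), we have $u(E_x)=E_{u(x)}$ for $u\in W_o$. As $H$ spans $H_K$ over $K$, Theorem 2.3 gives
$$Z(H)=H\cap Z(H_K)=(A\cap H)^{W_o}.$$
The orbit sums of a permuted basis form a basis of the invariants. This proves 1).

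**3.2 The algebra $A\cap H$.** For dominant $y,z$ we have $E_y=T_{e^y}$ and $E_yE_z=E_{y+z}$. Let $M$ be a finite generating set of the monoid $X_{dom}$ (Ap.4). The $k$-algebra generated by the $E_{u(m)}$, for $u\in W_o$ and $m\in M$, is $W_o$-stable and contains $E_y$ for every dominant $y$. So it contains every $E_x$. Thus $A\cap H$ is a finitely generated commutative $k$-algebra, and in particular is noetherian.

**3.3 The fractional ideals.** For $u\in W_o$, put
$$J(u)=\{a\in A:\ T_ua\in H\}.$$
This is an $(A\cap H)$-submodule of $A$ containing $1$, and $H=\bigoplus_uT_uJ(u)$ by (1.4.2). For $a\in J(u)$,
$$q_u\,a=(q_uT_u^{-1})(T_ua)\in A\cap H.$$
Hence $q_uJ(u)$ is an ideal of the noetherian domain $A\cap H$, and $J(u)$ is a finitely generated fractional ideal. This proves 2), and shows that $H$ is a finitely generated right $(A\cap H)$-module.

**3.4 Conclusion.** By 3.2, Noether's theorem (Ap.4) applies to the action of $W_o$ on $A\cap H$. So $Z(H)=(A\cap H)^{W_o}$ is a finitely generated $k$-algebra, and $A\cap H$ is a finitely generated $Z(H)$-module. By 3.3, $H$ is then a finitely generated $Z(H)$-module. This proves 3). ∎

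## Appendix

**(Ap.1) Length.** For $u\in W_o$ and $x\in X$, the formula of [Iwahori–Matsumoto, I.10] is
$$\ell(ue^x)=\sum_{\alpha>0,\ u(\alpha)>0}|(x,\alpha^\vee)|\ +\sum_{\alpha>0,\ u(\alpha)<0}|1+(x,\alpha^\vee)|.$$
For dominant $y$ it reads $\ell(ue^y)=\ell(u)+\sum_{\alpha>0}(y,\alpha^\vee)$. So lengths add in the products $u\cdot e^y$ and $e^y\cdot e^z$ when $y,z$ are dominant.

**(Ap.2) Weights of translations.** *We have $q_{u(x)}=q_x$ for $u\in W_o$ and $x\in X$.*

Indeed, $\ell(e^x)=\frac12\sum_{\alpha\in R}|(x,\alpha^\vee)|$ is $W_o$-invariant. Multiplying $w$ by $s\in S_o$ on either side multiplies $q_w$ by $q_s^{\pm1}$, the exponent being the change in length. Hence $q_{sws}=q_w\,q_s^{\ell(sws)-\ell(w)}$. For $w=e^x$ this gives $q_{s(x)}=q_x$.

**(Ap.3) Dominant elements.** Every $W_o$-orbit in $X$ meets $X_{dom}$, and the stabilizer of a dominant element is generated by the simple reflections fixing it [Humphreys, 1.12].

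The simple coroots are linearly independent. So for each $I\subset B$ there is $y\in X$ with $(y,\alpha^\vee)=0$ for $\alpha\in I$ and $(y,\alpha^\vee)>0$ for $\alpha\in B\setminus I$. For $I=\{\alpha\}$ its stabilizer is $\{1,s_\alpha\}$. For $I=\emptyset$ its stabilizer is trivial, and any $x\in X$ is the difference of the dominant elements $x+ny$ and $ny$ for large $n$.

**(Ap.4) Commutative algebra.**

- *The ring $K[X]$ is a domain, and each of its units is supported on one element of $X$.* To see this, order $X\simeq\mathbf Z^r$ lexicographically. Highest terms multiply, and so do lowest terms.
- (Gordan's lemma.) *The points of a lattice at which finitely many integral linear forms are nonnegative form a finitely generated monoid.*
- (Noether's theorem [Bourbaki AC, V, 1.9, Théorème 2].) *Let $C$ be a finitely generated commutative algebra over a noetherian ring $k$, and let a finite group $G$ act on $C$ by $k$-algebra automorphisms. Then $C^G$ is a finitely generated $k$-algebra, and $C$ is a finitely generated $C^G$-module.*
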